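# Sharp Causality Bounds on Circuit Complexity from COSMOEFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the circuit complexity of curvature perturbations in cosmological effective field theory (COSMOEFT) when the sound speed $c_s$ is an arbitrary function of time. The squeezing data are analytic in the wavenumber. This gives a sum rule which bounds the effective temperatures of the modes in terms of the Gibbons–Hawking temperature. From it we derive optimal lower bounds, independent of the sound speed history, on covariance complexity and entanglement entropy. The same analyticity gives an optimal bound on Nielsen's wave-function complexity. In de Sitter space the linear complexity per unit volume is at least $\gamma\,(H/c_s)^3$, where $\gamma=[\Gamma(\tfrac18)\Gamma(\tfrac38)]^4/(192\pi^7)\approx0.175$. Causality therefore imposes the floor $\gamma H^3$, and we prove that a history with $c_s\le1$ at all times attains it. We also show that the total squared Nielsen complexity is at most twice the total min-entropy, at any squeezing.

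## I. Introduction

Circuit complexity measures the cost of preparing a target state from a reference state. Its geometric formulation [2] was adapted to Gaussian states in Refs. [3,4] and applied to cosmological perturbations in Refs. [5–7]. For a single mode and a fixed equation of state, Ref. [6] found the late-time growth bound $dC/dt\le\sqrt2\,|H|$.

Choudhury, Mukherjee, Pandey and Roy [1] asked how causality, $c_s\le1$, constrains complexity in the EFT of inflation [8]. They followed single modes numerically for constant $c_s$ in the window $0.024\le c_s\le1$. They related covariance complexity, entropy and temperature in the limit of small squeezing, and found no such relation for Nielsen's measure. Other work treats oscillating sound speeds [9,10], exact de Sitter modes and pseudo-entropy [11], and two fields [12]. Each of these studies fixes a particular history. Upper bounds are known for the Bogoliubov coefficients of one mode [13], and causality has been used to limit the growth of the power spectrum [14]. To our knowledge, no lower bound on complexity valid for all histories has been given.

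Such a bound is not obvious, because a tuned $c_s(t)$ can undo the squeezing of a chosen mode. We show that this cannot be done for all modes together, and we find exactly how much complexity must remain. The starting point is the Bode–Fano argument for broadband impedance matching [15]. Optimality rests on an inverse scattering theorem of Sylvester, Winebrenner and Gylys-Colwell [16]. These tools are borrowed. The cosmological bounds, their constants and the causal minimizers are the contribution of this paper.

The main results are:

- For every sound speed history in de Sitter space, the mode temperatures obey $\int d\ln k/T_k\le2\pi/H$.
- Each complexity and entropy density considered is at least an explicit, optimal constant times $(H/c_s)^3$.
- For the linear complexity and the min-entropy, a causal history attains the bound.
- Nielsen's complexity and the min-entropy satisfy an exact identity after summation over modes.

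The paper is organized as follows:

- Sections II and III set up the modes and the measures.
- Section IV derives the sum rule, and section V the lower bounds.
- Section VI relates complexity to entanglement.
- Section VII constructs the optimal histories, with one proof deferred to the appendix.
- Section VIII treats a second reference state, and section IX concludes.

## II. Mode Equation and Solution for an Arbitrary Sound Speed History

In conformal time the quadratic action is

$$S=\frac12\int d\tau\,d^3x\;g\left[\frac{\zeta'^2}{c_s^2}-(\partial_i\zeta)^2\right],\qquad g=2M_p^2a^2\epsilon. \tag{1}$$

We examine the state at a time $\tau_0$, and a subscript $0$ marks values at that time. In particular $c_0=c_s(\tau_0)$. We assume:

1. $g$ and $c_s$ are measurable, and locally bounded above and away from zero.
2. $\int_{-\infty}^{\tau_0}c_s\,d\tau=\infty$, so every mode starts inside the sound horizon.
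3. $X_0=\int_{-\infty}^{\tau_0}g\,d\tau<\infty$.

No slow variation is required. Define

$$Z_0=\frac{g_0}{c_0},\qquad t_\epsilon=\frac1{a_0\epsilon_0}\int_{-\infty}^{t_0}a\epsilon\,dt,\qquad \ell=c_0t_\epsilon,\qquad L=\frac{\ell}{a_0}=\frac{X_0}{Z_0}. \tag{2}$$

The length $\ell$ does not involve the past values of $c_s$. By de Sitter space we mean the limit $g\propto\tau^{-2}$ used in Ref. [1], for which $t_\epsilon=1/H$. More generally, suppose $\epsilon\le\epsilon_0$ throughout the past of an expanding universe. Since $H$ decreases, $t_\epsilon\le a_0^{-1}\int da/H\le1/H_0$.

Put $s=ik$ and write the canonical momentum as $g\zeta'/c_s^2=sv$. The mode equation becomes

$$\zeta'=s\,\frac{c_s^2}{g}\,v,\qquad v'=s\,g\,\zeta. \tag{3}$$

This is a canonical system, and $\int(g+c_s^2/g)\ge2\int c_s=\infty$. Weyl's limit-point theorem [17] then states that, for $\operatorname{Re}s>0$, there is exactly one solution up to scale with $\int_{-\infty}^{\tau_0}(g|\zeta|^2+c_s^2|v|^2/g)\,d\tau<\infty$, and that

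$$m(s)=\frac{v(\tau_0)}{Z_0\,\zeta(\tau_0)}$$

is analytic in $s$. By uniqueness, $m(\bar s)=\overline{m(s)}$. We need two further properties.

**Positivity.** Eq. (3) gives $(\operatorname{Re}\bar\zeta v)'=\operatorname{Re}s\,(g|\zeta|^2+c_s^2|v|^2/g)$. Also $\int c_s|\zeta v|\,d\tau<\infty$, so assumption 2 forces $\operatorname{Re}\bar\zeta v\to0$ in the far past. Hence $\operatorname{Re}\bar\zeta v>0$ at all times, and

$$\operatorname{Re}m(s)>0. \tag{4}$$

**Long wavelengths.** Take $s=\kappa>0$ and $\zeta(\tau_0)=1$. Then $\zeta$ and $v$ are positive and increasing. Assumption 3 implies $\int c_s^2/g=\infty$, so $v(-\infty)=0$ and

$$v(\tau)=\kappa\int_{-\infty}^{\tau}g\zeta\,d\tau'. \tag{5}$$

Thus $m(\kappa)\le L\kappa$. Moreover $1-\zeta(\tau)\le\kappa Z_0m(\kappa)\int_\tau^{\tau_0}c_s^2/g$, so $\zeta\to1$ pointwise as $\kappa\to0$. Dominated convergence gives

$$\lim_{\kappa\to0}m(\kappa)/\kappa=L. \tag{6}$$

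Conversely, assumptions 1 and 2 together with $m(\kappa)=O(\kappa)$ imply assumption 3. Indeed $\zeta\to1$ as before, and Fatou's lemma applies to $Z_0m/\kappa\ge\int g\zeta$.

## III. Two-mode squeezed states and their complexity

The Bunch–Davies state is selected by the $i\varepsilon$ prescription, which here is $s=ik+0$. Each real Fourier mode then has the wave function

$$\Psi\propto\exp\left[-\tfrac12kZ_0\,m(ik)\,\zeta^2\right].$$

The boundary value $m(ik)$ exists for almost every $k$. Our reference state is the ground state of the Hamiltonian at $\tau_0$, which has $m=1$. Relative to it, each pair $(\mathbf k,-\mathbf k)$ is a two-mode squeezed state with

$$\rho(s)=\frac{1-m(s)}{1+m(s)},\qquad|\rho(ik)|=\tanh r_k.$$

The phase of $\rho$ gives the squeezing angle. We allow $r_k=\infty$. For constant $c_s$ in de Sitter space, $m=Ls/(1+Ls)$ and $\sinh r_k=1/(2kL)$.

Write $\ln m(ik)=u_k+i\theta_k$, with $|\theta_k|\le\pi/2$. For one pair, the measures are [1,3–5]:

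- **Covariance matrix method:** $C_1=2r$ and $C_2^2=2r^2$. Ref. [1] quotes $C_1$ and $C_2$ with an extra overall factor of 2.
- **Nielsen's wave-function method:** $C_N^2=\frac12(u^2+\theta^2)$.
- **Entanglement:** $S_{\rm vN}=\cosh^2r\ln\cosh^2r-\sinh^2r\ln\sinh^2r$, and the min-entropy $S_\infty=\ln\cosh^2r$.

All five quantities add over pairs. The amount of such a quantity $f$ per unit physical volume is

$$\mathcal D[f]=\frac1{4\pi^2a_0^3}\int_0^\infty k^2f_k\,dk. \tag{7}$$

This may be infinite. We ask how small it can be.

## IV. Sum rule for the effective temperature

The reduced state of a mode with physical frequency $\omega_k=c_0k/a_0$ is thermal. Its temperature is given by

$$b_k\equiv\ln\coth r_k=\frac{\omega_k}{2T_k}.$$

By Eq. (4), $\rho$ is analytic and bounded by 1 for $\operatorname{Re}s>0$. It therefore factorizes [18] as $\rho=I\,O$, where $I$ is an inner function, so $|I|\le1$, and

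$$O(s)=\exp\left[-\frac2\pi\int_0^\infty\frac{s\,b_k}{s^2+k^2}\,dk\right]. \tag{8}$$

For small $\kappa>0$ this gives

$$\frac2\pi\int_0^\infty\frac{b_k\,dk}{\kappa^2+k^2}\le-\frac{\ln\rho(\kappa)}{\kappa}=\frac2\kappa\operatorname{artanh}m(\kappa).$$

Let $\kappa\to0$, using monotone convergence and Eq. (6). The result is

$$\boxed{\;\int_0^\infty\frac{b_k}{k^2}\,dk\le\pi L,\qquad\text{equivalently}\qquad\int_0^\infty\frac{dk}{k\,T_k}\le2\pi t_\epsilon.\;} \tag{9}$$

Equality holds exactly when $I$ is constant. Otherwise the Schwarz–Pick lemma gives $1-|I(\kappa)|\ge\text{const}\cdot\kappa$, which makes the inequality strict.

In de Sitter space, $2\pi t_\epsilon$ is the inverse of the Gibbons–Hawking temperature $T_{\rm GH}=H/2\pi$. So any band spanning $n$ e-folds in $k$ contains modes with $T_k\ge nT_{\rm GH}$, whatever the sound speed has done. A constant sound speed has $\rho=1/(1+2Ls)$ and saturates Eq. (9).

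## V. Lower bounds on Quantum Circuit Complexity

### A. Covariance matrix method and entanglement entropy

Let $f(r)$ be any nondecreasing $C^1$ cost with $f(0)=0$. Regard it as a function of $b=\ln\coth r$, and define

$$h(b)=-\frac{df}{db}\ge0,\qquad J=\int_0^\infty h(b)^{1/4}\,db.$$

For each level $b$, set

$$A(b)=\int_{\{b_k\le b\}}k^2\,dk,\qquad P(b)=\int_{\{b_k>b\}}\frac{dk}{k^2}.$$

By Tonelli's theorem and Eq. (9),

$$\int_0^\infty k^2f\,dk=\int_0^\infty hA\,db,\qquad\int_0^\infty P\,db\le\pi L.$$

Put $K=(3A)^{1/3}$. The sets $\{b_k\le b\}$ and $[0,K]$ have the same measure under $k^2dk$. Since $k^{-4}$ is decreasing, $P\ge\int_K^\infty dk/k^2=1/K$, which says $3AP^3\ge1$. Hölder's inequality now gives

$$J\le\int(3hA)^{1/4}P^{3/4}\,db\le\left(3\int hA\,db\right)^{1/4}(\pi L)^{3/4}.$$

Therefore

$$\boxed{\;\mathcal D[f]\ge\frac{J^4}{12\pi^5\,\ell^3}.\;} \tag{10}$$

Introduce

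$$q=\frac{\Gamma(\frac18)\Gamma(\frac38)}{2\pi^{3/2}}\approx1.6036.$$

The Beta integral gives $\int_0^\infty\sinh^{-1/4}b\,db=\int_0^\infty\sinh^{-3/4}b\,db=\pi q$. Using $\sinh2r\,\sinh b=1$, we obtain:

| $f$ | $h(b)$ | $J$ | bound on $\ell^3\,\mathcal D[f]$ |
|---|---|---|---|
| $C_1$ | $1/\sinh b$ | $\pi q$ | $\gamma=q^4/12\pi\approx0.175$ |
| $C_2^2$ | $2r/\sinh b$ | $\int_0^\infty y^{1/4}\sinh^{-3/4}y\,dy$ | $J^4/12\pi^5$ |
| $S_{\rm vN}$ | $b/\sinh^2b$ | $\int_0^\infty b^{1/4}\sinh^{-1/2}b\,db$ | $J^4/12\pi^5$ |
| $S_\infty$ | $\coth b-1$ | $2^{-1/4}\pi$ | $1/24\pi$ |

In each row $h$ decreases strictly from $\infty$ to $0$. Every step above is then an equality for the spectrum

$$h(b_k)=(k_*/k)^4,\qquad k_*=J/\pi L. \tag{11}$$

Causality enters through $c_0\le1$. If also $\epsilon\le\epsilon_0$ in the past, then $\ell\le c_0/H_0$, and

$$\boxed{\;\mathcal D[C_1]\ge\gamma\left(\frac{H_0}{c_0}\right)^3\ge\gamma H_0^3.\;} \tag{12}$$

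The bound does not depend on modes above the EFT cutoff. If only $k\le\Lambda$ is counted in $A$, the same comparison gives $3A(P+1/\Lambda)^3\ge1$. Applying Hölder's inequality on $[0,\beta]$ yields

$$\mathcal D[f]_{k\le\Lambda}\ge\frac{\left(\int_0^\beta h^{1/4}\,db\right)^4}{12\pi^2a_0^3\,(\pi L+\beta/\Lambda)^3}.$$

With $\beta=\sqrt{\Lambda L}$, this tends to Eq. (10) as $\Lambda L\to\infty$.

### B. Nielsen's wave-function method

Here we use the classical dispersion relation between modulus and phase. From $1-|\rho|^2=4\operatorname{Re}m/|1+m|^2$,

$$S_\infty=\ln\frac{\cosh u+\cos\theta}{2\cos\theta},\qquad\frac{\theta^2}{4}\le S_\infty\le\frac{u^2}{2}+\ln\sec\theta. \tag{13}$$

Suppose that $\mathcal D[C_N^2]$ or $\mathcal D[S_\infty]$ is finite. Then $\int k^2\theta_k^2\,dk<\infty$, and we may define

$$w(s)=-\frac2\pi\int_0^\infty\frac{k\,\theta_k}{k^2+s^2}\,dk. \tag{14}$$

The real part of $sw(s)$ is the Poisson integral of the square-integrable function $-k\theta_k$, and $sw$ belongs to the Hardy space $\mathbb H^2$.

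The imaginary part of $w$ is the Poisson integral of $\theta_k$. So is the bounded harmonic function $\arg m$. Hence $\ln m-w$ is a real constant. A nonzero constant would make both densities infinite, because $\int k^2|w(ik)|^2dk<\infty$. Thus $\ln m=w$.

A function in $\mathbb H^1$ has zero integral along the boundary [18]. Applied to $(sw)^2$, this gives $\int k^2u_k^2\,dk=\int k^2\theta_k^2\,dk$, so

$$\mathcal D[C_N^2]=\mathcal D[\theta^2]. \tag{15}$$

Now compare $\theta_k$ with

$$\theta_k^*=\frac\pi2\min\left\{1,\frac{k_N^3}{k^3}\right\},\qquad k_N=\frac{e^{-1/3}}{L}.$$

For this phase, Eq. (14) gives $w^*(\kappa)=\ln(\kappa/k_N)-\frac13+o(1)=\ln(L\kappa)+o(1)$. By Eq. (6), $w(\kappa)-w^*(\kappa)\to0$. Since $\theta\le\theta^*$ on $(0,k_N)$, monotone convergence there and dominated convergence elsewhere give

$$\int_0^\infty(\theta_k-\theta_k^*)\,\frac{dk}{k}=0.$$

For every $k$,

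$$k^2\left(\theta^2-\theta^{*2}\right)\ge2k^2\theta^*(\theta-\theta^*)\ge\frac{\pi k_N^3}{k}\,(\theta-\theta^*).$$

The second step is an equality for $k\ge k_N$. For $k<k_N$ it follows from $\theta\le\theta^*$. Integrating, $\int k^2\theta^2\,dk\ge\int k^2\theta^{*2}\,dk=\pi^2k_N^3/6$. With Eq. (15),

$$\boxed{\;\mathcal D[C_N^2]\ge\frac1{24\,e\,\ell^3}.\;} \tag{16}$$

## VI. Nielsen's Complexity Vs Entanglement

For one mode there can be no relation between $C_N$ and the entropy, since only $C_N$ depends on the squeezing angle. Analyticity, however, ties the angles to the amplitudes across the whole spectrum.

Assume again that one of the two densities is finite. Eq. (13) can be written as

$$S_\infty=\ln\sec\theta+2\operatorname{Re}\ln\cosh(w/2).$$

On the strip $|\operatorname{Im}w|\le\pi/2$ we have $|\ln\cosh(w/2)|\le\text{const}\cdot|w|^2$. Hence $s^2\ln\cosh(w/2)$ belongs to $\mathbb H^1$, and its boundary integral vanishes. So $\mathcal D[S_\infty]=\mathcal D[\ln\sec\theta]$, and Eq. (15) gives the identity

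$$2\,\mathcal D[S_\infty]=\mathcal D[C_N^2]+\mathcal D\!\left[2\ln\sec\theta-\theta^2\right]. \tag{17}$$

The last term is nonnegative. Also $\ln\cosh^2r\le r^2$. For every history, therefore,

$$\boxed{\;\mathcal D[C_N^2]\le2\,\mathcal D[S_\infty]\le\mathcal D[C_2^2].\;} \tag{18}$$

The first inequality is false mode by mode. When $\theta_k=0$ and $r_k>0$, one has $C_N^2=2r^2>2S_\infty$.

## VII. Optimal sound speed histories

It remains to show that the extremal spectra come from actual histories. Let $x=\int_\tau^{\tau_0}c_s\,d\tau'$ and $Z=g/c_s$. Eq. (3) becomes

$$\zeta_x=-sv/Z,\qquad v_x=-sZ\zeta.$$

Write $Z(x)=Z_0\exp(-2\int_0^xF)$. The function $\rho$, evaluated at depth $x$, then obeys

$$\rho_x=2s\rho-F(1-\rho^2). \tag{19}$$

We use the following published result.

**Inverse scattering theorem** ([16]; see also [19]). *The map $F\mapsto\rho|_{x=0}$ sends the real functions in $L^2(0,\infty)$ onto the analytic functions on $\operatorname{Re}s>0$ that satisfy $|\rho|\le1$, $\rho(\bar s)=\overline{\rho(s)}$, and for which the left side of*

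$$-\int_{-\infty}^{\infty}\ln\left(1-|\rho(ik)|^2\right)dk=\pi\int_0^\infty F^2\,dx \tag{20}$$

*is finite. The identity (20) holds for every such $F$.*

Fix a background $g(\tau)$ and a value $c_0$, and hence $L$. Take any $\rho$ in this class that satisfies Eq. (6), and let $Z(x)$ be the corresponding profile. By the converse at the end of section II, $\int_0^\infty Z\,dx=LZ_0=X_0$. We can therefore define $x(\tau)$ and $c_s(\tau)$ by

$$\int_{x(\tau)}^\infty Z\,dx'=\int_{-\infty}^\tau g\,d\tau',\qquad c_s(\tau)=\frac{g(\tau)}{Z(x(\tau))}. \tag{21}$$

This history satisfies assumptions 1–3, ends at $c_0$, and produces the chosen $\rho$. We apply it as follows.

- **Eq. (10) is attained for all four costs.** Take $\rho=O$ from Eq. (8), with the spectrum (11). Eq. (6) holds because $\int b_k\,dk/k^2=\pi L$. Each row of the table has $h\ge\coth b-1$, so
$$\int_0^\infty S_\infty\,dk=k_*\int_0^\infty h^{-1/4}(\coth b-1)\,db<\infty, \tag{22}$$
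and the theorem applies.

- **Eq. (16) is optimal.** Take $m=e^w$ with $\theta_k=\theta_k^*\,[1-\delta\min(1,k/k_N)]$, for small $\delta>0$. Then $w(ik)$ is square integrable and $\ln\sec\theta$ is integrable, so the theorem applies by Eq. (13). The limit of $m(\kappa)/\kappa$ is $L[1+O(\delta)]$, and a rescaling of $k$ restores $L$. Now let $\delta\to0$.

- **The factor 2 in the first inequality of Eq. (18) is optimal.** At fixed $\delta$, add $1/n$ to this phase on $[n,2n]$, in units with $L=1$. As $n\to\infty$, $\mathcal D[\theta^2]$ diverges while the last term of Eq. (17) stays bounded.

This construction does not by itself ensure $c_s\le1$ in the past. In de Sitter space we prove it for two costs.

**Min-entropy.** Consider

$$c_s=c_0\left(\frac{3a_0}{a}-2\right)^{-2/3}\le c_0. \tag{23}$$

In units with $L=Z_0=1$, put $\xi=1+x$. Then $Z=9\xi^2/(\xi^3+2)^2$, and the decaying solution is $v=\sqrt Z\,e^{-s\xi}(1+1/s\xi)$. This gives

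$$m=\frac{s+s^2}{1+s+s^2},\qquad\sinh r_k=\frac1{2k^2},\qquad\theta_k=\operatorname{arccot}k^3. \tag{24}$$

This is the spectrum (11) for $S_\infty$. As a check on section VI, direct integration gives $\int k^2S_\infty\,dk=\int k^2\ln\sec\theta\,dk=\pi/6$.

**Linear complexity.** The optimal spectrum is $\sinh2r_k=(q/kL)^4$. The appendix proves that its history obeys $c_s(\tau)<c_0$ for all $\tau<\tau_0$. Taking $c_0=1$, we conclude that in de Sitter space

$$\boxed{\;\min_{c_s(\cdot)\le1}\mathcal D[C_1]=\gamma H^3,\qquad\min_{c_s(\cdot)\le1}\mathcal D[S_\infty]=\frac{H^3}{24\pi}.\;} \tag{25}$$

If superluminal values were allowed, both infima would be zero, as one sees by letting $c_0\to\infty$.

## VIII. Dependence on the reference state

For a smooth history, another natural reference is the flat-space vacuum of $\chi=\sqrt Z\,\zeta$, with the sound horizon as the time variable. This choice replaces $m$ by $m+F_0/s$, where

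$$F_0=\frac{a_0H_0}{c_0}\left[1+\frac12\frac{d\ln(\epsilon/c_s)}{d\ln a}\right]_{\tau_0}.$$

If $F_0>0$, the function $\hat m=(m+F_0/s)^{-1}$ satisfies Eqs. (4) and (6) with $L=1/F_0$. All our measures are invariant under inversion of $m$. Sections IV–VI use only analyticity, reality and those two equations. Their boxed bounds (9), (10), (16) and (18) therefore hold with $\ell=c_0t_\epsilon$ replaced by $a_0/F_0$, which depends only on data at $\tau_0$.

For constant $c_s$ in de Sitter space, the densities (7) diverge in the ultraviolet with the first reference state. With the second, $\hat m$ is exactly the function in Eq. (24). Ordinary de Sitter evolution then saturates both the temperature sum rule and the min-entropy bound.

## IX. Conclusion

We summarize the results point-wise:

- The temperatures of the modes obey the sum rule (9), for any sound speed history and any amount of squeezing.
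- Covariance complexity, Nielsen complexity and entanglement entropy obey the optimal bounds (10) and (16).
- Causality gives the exact minima (25). At the lower end of the window of Ref. [1], $c_0=0.024$, the bounds are about $7\times10^4$ times larger.
- Eqs. (17) and (18) relate Nielsen's complexity to entanglement without any small-squeezing approximation.

All statements concern the quadratic action and the Gaussian measures of section III.

**Future Prospects:**

- For $C_2^2$, $S_{\rm vN}$ and $C_N^2$, the constants are proved optimal among all histories ending at $c_0$. We have not shown that the optimizing histories stay subluminal.
- The two causal minimizers reach arbitrarily small $c_s$ in the remote past. Our bounds remain valid if $c_s\ge0.024$ is imposed at all times, but the best constants in that class are open.
- Interactions and additional fields are not covered.

## Appendix: Causality of the history that minimizes $C_1$

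We use units with $L=Z_0=1$, so that $\sinh b_k=(k/q)^4$ and $\rho=O$. The only numerical input is $1.60<q<1.61$.

Let $X(x)=\int_x^\infty Z$ and $\psi=X/\sqrt Z$. In de Sitter space $g\propto(\int^\tau g)^2$, so Eq. (21) gives $c_s=c_0\psi^2$. We have $\psi(0)=1$ and

$$\psi_x=-\sqrt Z+F\psi=-G\psi,\qquad G=\frac ZX-F. \tag{A1}$$

We must show that $\psi<1$ for $x>0$. The plan is to bound the total variation of $\psi$, and then to show that $\psi$ first drops too far to return to 1.

**Step 1: the norm of $\psi$.** For $s=\kappa>0$ and $\zeta(0)=1$, Eq. (5) gives

$$1-\frac{m(\kappa)}{\kappa}=\int_0^\infty Z(1-\zeta)\,dx=\kappa\int_0^\infty\frac{Xv}{Z}\,dx.$$

Here $v/\kappa\le X$, and $v/\kappa\to X$ pointwise. Hence $(\kappa-m)/\kappa^3\to\int\psi^2$.

On the other hand, $m=\tanh(-\frac12\ln O)$, and Eq. (8) gives

$$-\tfrac12\ln O(\kappa)=\kappa-\frac{\kappa^3}{\pi}\int_0^\infty\frac{b_k}{k^4}\,dk+o(\kappa^3).$$

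The integral equals $\frac1{3q^3}\int_0^\infty\sinh^{-3/4}b\,db=\pi/3q^2$. Therefore

$$\int_0^\infty\psi^2\,dx=\frac13\left(1+\frac1{q^2}\right)<0.464. \tag{A2}$$

**Step 2: the norm of $G$.** Eqs. (20) and (22) give $\int F^2=\frac2\pi\,2^{-1/4}q\,B(\frac78,\frac14)$, where $B$ is the Beta function. Now $\pi q=2^{-3/4}B(\frac18,\frac34)$ and $B(\frac18,\frac34)\,B(\frac78,\frac14)=8\sqrt2\,\pi$. So

$$\int_0^\infty F^2\,dx=\frac{8\sqrt2}{\pi}<3.61. \tag{A3}$$

Direct differentiation gives $G^2=F^2+(Z/X)_x$.

Since $|\ln Z(x)|\le2\|F\|_2\sqrt x$, the function $X$ cannot decay exponentially. Hence $Z/X=-X_x/X$ has lower limit zero at infinity, and $\int G^2=\int F^2-1<2.61$. By Eq. (A2) and the Cauchy–Schwarz inequality,

$$\int_0^\infty|\psi_x|\,dx\le\sqrt{0.464\times2.61}<1.11. \tag{A4}$$

**Step 3: the initial drop.** By the Paley–Wiener theorem, $\rho(x,s)=\int_0^\infty R_x(\alpha)e^{-2s\alpha}\,d\alpha$. Plancherel's theorem and Eq. (20), applied to the profile beyond $x$, give

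$$\|R_x\|_2^2=\frac1\pi\int_{-\infty}^\infty|\rho(x,ik)|^2\,dk\le\|F\|_2^2.$$

Integrating Eq. (19) gives $\rho(0,s)=\int_0^\infty e^{-2sx}F(1-\rho^2)\,dx$. Inverting the Laplace transform, for almost every $\alpha$,

$$F(\alpha)=R_0(\alpha)+\int_0^\alpha F(x)\,(R_x*R_x)(\alpha-x)\,dx.$$

Since $|R_x*R_x|\le\|R_x\|_2^2$, Eq. (A3) yields

$$|F(\alpha)|\le|R_0(\alpha)|+3.61\int_0^\alpha|F|\,dx. \tag{A5}$$

Next, $R_0(\alpha)=\frac1\pi\int_{-\infty}^\infty\rho(0,ik)e^{2ik\alpha}\,dk$ vanishes for $\alpha<0$. Also

$$\int_0^\infty k^2|\rho(0,ik)|\,dk\le\int_0^\infty k^2r_k\,dk=\frac{\pi q^4}{6}.$$

So $R_0$ is twice continuously differentiable on the whole line, with $|R_0''|\le4q^4/3<9$. It follows that $|R_0|\le0.045$ on $[0,0.1]$.

Gronwall's inequality applied to Eq. (A5) gives $|F|\le0.045\,e^{0.361}<0.07$ almost everywhere on that interval. There $\sqrt Z>0.99$ and $\psi<1.02$, so Eq. (A1) gives $\psi_x<-0.9$. Thus $\psi<1$ on $(0,0.1]$, and $\psi(0.1)<0.91$.

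**Step 4: no return.** By Eq. (A2), $\psi$ takes arbitrarily small values at large $x$. Suppose $\psi(x_1)\ge1$ for some $x_1>0.1$. Then the total variation of $\psi$ exceeds $0.09+0.09+1=1.18$, contradicting Eq. (A4). Hence $c_s<c_0$ at all earlier times. ∎
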